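# Collapse of Two-Dimensional Beams and Solitons in Quadratic Media with Fractional Diffraction: a Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Collapse at a finite propagation distance is proved for the two-dimensional (2D) second-harmonic-generating system with *fractional diffraction*, for Lévy indices $4/5<\alpha<1$. The result holds for axisymmetric beams with any vorticity and any mismatch, and includes inputs of arbitrarily small power. It implies that least-action fundamental and vortex solitons are driven to collapse by arbitrarily small perturbations. For $2/3<\alpha\le 4/5$, the same conditions on the input lead either to collapse or to power-law growth of the diffraction energy. No collapse occurs for $1<\alpha\le2$, so the threshold $\alpha=1$ is exact. The usual virial method stops at this threshold, below which the energy norm does not control the virial. The difficulty is resolved by subtracting from the virial the contribution of short-wave radiation located away from the axis.

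This article addresses one of the directions highlighted in the recent survey of multidimensional solitons [1], namely the quadratic ($\chi^{(2)}$) medium with fractional diffraction, introduced by Sakaguchi and Malomed [2]. The fundamental and second-harmonic amplitudes obey

$$i\frac{\partial U}{\partial z}=\frac12DU-WU^*,\tag{1}$$

$$2i\frac{\partial W}{\partial z}=\frac12DW+QW-\frac12U^2,\tag{2}$$

where $D=(-\nabla^2)^{\alpha/2}$ acts on $x\in\mathbb R^2$, $\alpha$ is the *Lévy index*, and $Q$ is the real mismatch. According to [1,2], the system features *collapse* at $\alpha\le1$, and [2] predicts that an arbitrarily small power suffices at $\alpha<1$. These statements rest on scaling estimates and simulations.

Rigorous results are available for the related fractional nonlinear Schrödinger equation with a power nonlinearity. For $1<\alpha<2$, collapse of radial negative-energy inputs was proved in the supercritical case by Boulenger, Himmelsbach and Lenzmann [3], and very recently in the critical case by Nguyen and Dinh [4]. For $\alpha=1$, the virial method has yielded unbounded growth [5], while collapsing solutions were obtained at or near the critical power, see [6,7]. Quadratic systems with ordinary diffraction collapse in four and more dimensions [8]. For $\alpha<1$, no proof of collapse appears to have been published, either for that equation or for Eqs. (1) and (2). The obstacle is that the virial contains one derivative, while the Hamiltonian contains only $\alpha$ of them. Short waves with little energy may therefore carry an arbitrarily large virial.

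To state the result, let $u=(U,W)$, and let $\|\cdot\|_p$ be the $L^p$ norm. The system conserves the power $P=\|U\|_2^2+4\|W\|_2^2$ and the Hamiltonian $H=K+Q\|W\|_2^2-N$, where

$$K=\frac12\|D^{1/2}U\|_2^2+\frac12\|D^{1/2}W\|_2^2,\qquad N=\mathrm{Re}\int U^2W^*dx.\tag{3}$$

It also preserves the axisymmetric form with integer *vorticity* $S$,

$$U=U_S(r,z)e^{iS\theta},\qquad W=W_S(r,z)e^{2iS\theta}.\tag{4}$$

The Sobolev space $H^2(\mathbb R^2)$ is an algebra, so each input in it generates a unique solution on a maximal interval $0\le z<Z$. The product inequality gives $\|u(z)\|_{H^2}\le\|u(0)\|_{H^2}\exp(C\int_0^z\|u\|_\infty dz')$. Collapse means here that $Z<\infty$, in which case the peak amplitude is unbounded:

$$\int_0^Z\|u(z)\|_\infty\,dz=\infty.\tag{5}$$

Lastly, for a propagation constant $\beta>\max(0,-Q/4)$, define

$$I=\alpha K-N,\qquad d_S(\beta)=\inf\{H+\beta P:\ 0\ne u\in H^{\alpha/2}\text{ of form (4)},\ I(u)=0\}.\tag{6}$$

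**Theorem.** *Let $2/3<\alpha<1$, and let $Q$ and $S$ be arbitrary. Suppose that an $H^2$ input of form (4) satisfies one of two conditions:*

*(a) $H<\min(0,Q)P/4$;*

*(b) $I<0$ and $H+\beta P<d_S(\beta)$ for some $\beta>\max(0,-Q/4)$.*

*If $\alpha>4/5$, the solution collapses at a finite distance. If $\alpha\le4/5$, then either it collapses, or $\max_{z'\le z}K(z')\ge cz^{(3\alpha-2)/(2\alpha-1)}$ for all large $z$, with $c>0$.*

*Moreover, $d_S(\beta)$ is attained by a smooth soliton $\phi$, and the input $(1+\eta)\phi$ satisfies (b) for every $\eta>0$.*

Condition (a) can be met at any prescribed power. Indeed, the compression $u_t(x)=tu(tx)$ keeps $P$ fixed and replaces $K-N$ by $t^\alpha K-tN$, which tends to $-\infty$ if $N>0$.

The proof borrows the localized virial [9] in its fractional form [3], the adjustment of the localization radius to the solution [10], and the elimination of nonresonant quadratic terms by a normal form [11]. Frequency-dependent modifications of functionals are familiar from the method of almost conserved quantities [12], and the variational part follows [13]. The new elements are the modified virial (20) and its control by the off-axis energy bound (11).

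It is convenient to write the system as

$$\partial_zu=-iLu+iG(u),\qquad L=\mathrm{diag}\Big(\frac D2,\ \frac D4+\frac Q2\Big),\tag{7}$$

where $G(u)=G(u,u)$, and $G(u,u')=\big((WU'^*+W'U^*)/2,\ UU'/4\big)$ is symmetric and real-bilinear. The scalar product is $\langle u,u'\rangle=\mathrm{Re}\int(U^*U'+2W^*W')dx$, and $\kappa^2=1+K(u)$. Constants implied by $\lesssim$ may depend on $\alpha$, $Q$ and the input, but not on $z$, radii or wavenumbers.

Fix a smooth nonincreasing function $\chi$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Let $J_\mu$ be the Fourier multiplier $\chi(|\xi|/\mu)$, and put $J_\mu^\pm=J_\mu\pm J_{\mu/2}$. Wavenumbers $\mu$ and $\lambda$ run over powers of 2. Finally, $\gamma=\alpha/(2\alpha-1)$, so that $1<\gamma<2$.

Conditions (a) and (b) are used only to secure the inequality

$$I(u(z))\le-c_0\kappa^2(z),\qquad c_0>0.\tag{8}$$

In case (a), it follows from the identity $I=H-Q\|W\|_2^2-(1-\alpha)K$. In case (b), $I$ cannot vanish during the propagation, by the definition of $d_S$. The action $\mathcal A=H+\beta P$ is concave along the family $u_t$, with derivative $I(u)<0$ at $t=1$, and $I(u_{t_0})=0$ for some $0<t_0<1$. Hence $d_S\le\mathcal A(u_{t_0})\le\mathcal A(u)-I(u)$, so $I$ stays below a negative constant. A convex combination of this bound with the above identity gives (8).

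The *axial symmetry* enters through the following inequality. If $|f|$ is radial and the spectrum of $f$ lies in $|\xi|\lesssim\mu$, then

$$|x|\,|f(x)|^p\lesssim\mu\|f\|_p^p,\qquad p=1,2.\tag{9}$$

Indeed, $|f|^p$ is bounded by its convolution with $C\mu^2(1+\mu|y|)^{-4}$, and the mean of this kernel over any circle of radius $|x|$ is $\lesssim\mu/|x|$. Summation of (9) over dyadic spectral pieces gives, for fields of form (4) with $\|f\|_2\lesssim1$,

$$|x|^{1/2}|J_\mu f|\lesssim\mu^{(1-\alpha)/2}K(f)^{1/2},\qquad \|f\|_{L^p(|x|\ge\rho)}\lesssim\big(K(f)^{1/\alpha}/\rho\big)^{1/2-1/p}\quad(p=3,4).\tag{10}$$

In the second bound, the piece at wavenumber $\mu$ contributes $(\mu/\rho)^{1/2-1/p}\min(1,\mu^{-\alpha/2}K(f)^{1/2})$.

The first step is a bound on the *off-axis energy*. Let $\zeta=1-\chi(16|x|/\rho)$ and $\kappa_\rho^2=1+K(\zeta u)$. Multiplication by $\zeta$ is bounded in $\dot H^{\alpha/2}(\mathbb R^2)$, uniformly in $\rho$ by scaling, so $\kappa_\rho\lesssim\kappa$. For $\rho\le R_0$, with a constant depending on $R_0$, the bound is

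$$\kappa_\rho^2(z)\lesssim\frac{1+z}{\rho^2}+\frac1\rho\int_0^zK^{1/\gamma}dz'.\tag{11}$$

To derive it, set $H_\rho=\langle\zeta u,L\zeta u\rangle-\mathrm{Re}\int\zeta^2U^2W^*dx$. By (10), the modulus of the cubic term is at most

$$C\|\zeta u\|_4^2\le C\rho^{-1/2}K(\zeta u)^{1/(2\alpha)}\le\tfrac12K(\zeta u)+C\rho^{-\gamma}.$$

Thus $\kappa_\rho^2\le2H_\rho+C\rho^{-2}$, while $H_\rho(0)\lesssim1$. With $g=[L,\zeta]u$, Eq. (7) gives

$$\frac{dH_\rho}{dz}=2\langle L\zeta u-\zeta G(u),\,ig\rangle.$$

Introduce the multiplier $w(\xi)=\rho^{-1}+|\xi|$ and the number $\nu=\rho^{-1}+K^{1/\alpha}$. By interpolation, $\|w^tu\|_2\lesssim\nu^t$ for $0\le t\le\alpha/2$. Further,

$$\frac{w(\xi)}{w(\xi')}\le1+\rho|\xi-\xi'|,\qquad \big||\xi|^\alpha-|\xi'|^\alpha\big|\lesssim\rho^{-1}w(\xi')^{\alpha-1}(1+\rho|\xi-\xi'|).$$

The transform of $1-\zeta$ decays rapidly on the scale $1/\rho$. Young's convolution inequality therefore yields $\|w^t\zeta u\|_2\lesssim\nu^t$ for the same $t$, and

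$$\|w^sg\|_2\lesssim\rho^{-1}\nu^{s+\alpha-1},\qquad1-\alpha\le s\le1-\alpha/2.\tag{12}$$

Taking $s=1/2$ and $t=\alpha-1/2$ gives $|\langle L\zeta u,ig\rangle|\lesssim\rho^{-1}\nu^{2\alpha-1}$.

Next, apply (9) to the dyadic pieces of $g$, using $s=1-\alpha$ below wavenumber $\nu$ and $s=1-\alpha/2$ above it. The result is $|x|^{1/2}|g|\lesssim\rho^{-1}\nu^{\alpha-1/2}$. Since $\|G(u)\|_1\lesssim1$,

$$\Big|\frac{dH_\rho}{dz}\Big|\lesssim\rho^{-1}\nu^{2\alpha-1}+\rho^{-3/2}\nu^{\alpha-1/2}\lesssim\rho^{-1}K^{1/\gamma}+\rho^{-2},$$

which proves (11).

The second step uses the fact that *short waves cannot be phase-matched*. The detuning of a triad with fundamental wavevectors $\xi_1,\xi_2$ and second-harmonic wavevector $\xi_3=\xi_1+\xi_2$ is

$$\Omega=\tfrac12|\xi_1|^\alpha+\tfrac12|\xi_2|^\alpha-\tfrac14|\xi_3|^\alpha-\tfrac12Q\ \ge\ \tfrac14\max_j|\xi_j|^\alpha-\tfrac12|Q|,\tag{13}$$

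because $|\xi_3|^\alpha\le|\xi_1|^\alpha+|\xi_2|^\alpha$. All triads in $G(J_\mu^-u,J_\mu^+u)$ have $\mu/2\le\max_j|\xi_j|\le4\mu$. For $\mu^\alpha\ge8|Q|$, they therefore satisfy $1/16\le\Omega/\mu^\alpha\le5$.

Choose a real Schwartz function $h$ with $\int h(s)e^{is\omega}ds=1/(i\omega)$ for $1/16\le|\omega|\le5$. With $E(t)=e^{-itL}$ and $T^\pm=E(s\mu^{-\alpha})J_\mu^\pm$, define

$$\mathcal N_\mu(f,f')=i\mu^{-\alpha}\int h(s)\,E(-s\mu^{-\alpha})\,G(T^-f,T^+f')\,ds.\tag{14}$$

The function $\Phi(t)=iE(-t)G(E(t)J_\mu^-u,E(t)J_\mu^+u)$ is a superposition of exponentials $e^{\pm it\Omega}$. Hence the quadratic part of $(\partial_z+iL)\mathcal N_\mu(u,u)$ equals

$$\mu^{-\alpha}\int h(s)\Phi'(s\mu^{-\alpha})ds=\Phi(0)=iG(J_\mu u)-iG(J_{\mu/2}u).$$

Let $\Pi_\lambda$, $\lambda=1,2,4,\dots$, be a smooth radial dyadic decomposition with $\sum\Pi_\lambda^2=1$. Its real symbols $\pi_\lambda$ are supported in $\lambda/2\le|\xi|\le2\lambda$, or in $|\xi|\le2$ for $\lambda=1$. For $\lambda\ge\Lambda_0=\max(4,(32|Q|)^{1/\alpha})$, put

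$$b_\lambda=\Pi_\lambda\sum_{\mu\ge\lambda/4}\mathcal N_\mu(u,u),\qquad c_\lambda=\Pi_\lambda\sum_{\mu\ge\lambda/4}\big[\mathcal N_\mu(iG(u),u)+\mathcal N_\mu(u,iG(u))\big].$$

The quadratic terms telescope, and $\Pi_\lambda G(J_{\lambda/8}u)=0$. Thus the corrected field $v_\lambda=\Pi_\lambda u-b_\lambda$ has a purely cubic source:

$$(\partial_z+iL)v_\lambda=-c_\lambda.\tag{15}$$

The third step is to show that *both corrections are small away from the axis*. Let $\rho\ge\lambda^{-1/2}$ and $\varepsilon_\lambda=\lambda^{1-3\alpha/2}\kappa_\rho$. Then, with norms taken over $|x|\ge\rho/2$,

$$\big\||x|^{1/2}(|b_\lambda|+\lambda^{-1}|\nabla b_\lambda|)\big\|_2\lesssim\lambda^{-(1+\alpha)/2}\varepsilon_\lambda\kappa,\qquad\big\||x|c_\lambda\big\|_2\lesssim\lambda^{\alpha/2-1}\varepsilon_\lambda^2\kappa.\tag{16}$$

Constants in the derivation may grow polynomially in $|s|$, which is harmless because of the factor $h$.

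The kernels of $T^\pm$ are bounded by $C\mu^2(1+\mu|y|)^{-2-\alpha}$. To see this, split off the smooth cutoff times the value of the exponential at $\xi=0$. The dyadic piece of the remainder at $|\xi|\sim2^{-j}\mu$ has kernel $\lesssim2^{-j(2+\alpha)}\mu^2(1+2^{-j}\mu|y|)^{-3}$, and these bounds sum as stated. The symbol of $T^-$ is smooth, so its kernel decays faster than any power.

In particular, $T^\pm$ are dominated by the Hardy–Littlewood maximal operator. That operator is bounded in the norms $\||x|f\|_\infty$ and $\||x|^{1/2}f\|_2$, since $|x|^{-1}$ and $|x|$ are $A_1$ and $A_2$ weights in the plane [14].

The basic estimates, for $\mu\ge\lambda/4$ and with norms over $|x|\ge\rho/4$, are

$$\begin{aligned}\||x|^{1/2}T^+u\|_\infty&\lesssim\mu^{(1-\alpha)/2}\kappa_\rho,\\ \||x|\,T^+G(u)\|_\infty&\lesssim\mu^{1-\alpha}\kappa_\rho^2,\\ \||x|^{1/2}T^-G(u)\|_2&\lesssim\mu^{1/2-\alpha}\kappa_\rho^2.\end{aligned}\tag{17}$$

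To prove them, first replace $u$ by $f=\zeta u$. The differences $(1-\zeta)u$ and $(1-\zeta^2)G(u)$ are supported in $|x|\le\rho/8$, with $L^1$ norms $O(\rho)$ and $O(1)$. By the kernel bounds, their contributions to the three lines are at most of order

$$\mu^{-\alpha}\rho^{-1/2-\alpha},\qquad\mu^{-\alpha}\rho^{-1-\alpha},\qquad\mu^{-2}\rho^{-5/2}.$$

These are admissible, because $\rho^{-1}\lesssim\mu^{1/2}$ and $\kappa_\rho\ge1$.

For $f$, the first line of (17) follows from (10). For the other two, put $l=J_{8\mu}f$ and split $G(f)=G(l)+G(f-l,f+l)$. Under $T^\pm$, only wavenumbers above $\mu$ contribute to either factor of the second term. That term may thus be replaced by one with $L^1$ norm $\lesssim\mu^{-\alpha}\kappa_\rho^2$. Both required bounds for it follow from (9) with $p=1$ and the inequality $\||x|^{1/2}F\|_2^2\le\||x|F\|_\infty\|F\|_1$.

For the first term, (10) gives $|x||G(l)|\lesssim\mu^{1-\alpha}\kappa_\rho^2$, which settles the second line. With $l'=J_{\mu/8}f$, one has $T^-G(l)=T^-G(l-l',l+l')$ and $\|l-l'\|_2\lesssim\mu^{-\alpha/2}\kappa_\rho$. Together with (10), this settles the third line.

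Now let $F_\mu$ and $\tilde F_\mu$ denote the products $G(T^-\cdot,T^+\cdot)$ which enter $b_\lambda$ and $c_\lambda$, respectively. Since $\|T^-u\|_2\lesssim\mu^{-\alpha/2}\kappa$, estimates (17) give, over $|x|\ge\rho/4$,

$$\||x|^{1/2}F_\mu\|_2\lesssim\mu^{1/2-\alpha}\kappa_\rho\kappa,\qquad\||x|\tilde F_\mu\|_2\lesssim\mu^{1-3\alpha/2}\kappa_\rho^2\kappa.$$

Over the whole plane, $\|F_\mu\|_1\lesssim1$ and $\|\tilde F_\mu\|_1\lesssim\mu^{1-\alpha/2}\kappa$. The latter follows from the Bernstein and Sobolev inequalities, as $\|T^\pm G(u)\|_2\lesssim\mu^{1-\alpha/2}\|u\|_2\|u\|_{4/(2-\alpha)}$. After multiplication by $\mu^{-\alpha}$, all four bounds are summable over $\mu\ge\lambda/4$, because $\alpha>2/3$. In particular, $\|b_\lambda\|_2\lesssim\lambda$ in the whole plane.

The remaining operator $\Pi_\lambda E(-s\mu^{-\alpha})$, as well as $\lambda^{-1}$ times its gradient, has kernel $\lesssim\lambda^2(1+\lambda|y|)^{-n}$ for every $n$. Since $\lambda\rho\ge\lambda^{1/2}$, it preserves the weighted bounds for the outer parts of the products. The inner parts contribute only $O(\lambda^{-n}\kappa)$ to the norms over $|x|\ge\rho/2$, for every $n$. Summation over $\mu$ proves (16).

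The fourth step is the construction of the *modified virial*. For a real vector field $Y$, let

$$B_Y=Y\cdot\nabla+\tfrac12\,\mathrm{div}\,Y,\qquad M_Y(f)=\langle f,-iB_Yf\rangle.$$

The subscript $\rho$ stands for the field $X_\rho=x\chi(|x|/\rho)$. Equation (7) and integration by parts give

$$\frac{dM_R(u)}{dz}=\langle u,[L,B_R]u\rangle-\frac12\mathrm{Re}\int(\mathrm{div}\,X_R)\,U^2W^*dx.\tag{18}$$

The linear term obeys

$$\langle f,[L,B_\rho]f\rangle\le\alpha K(f)+C\rho^{-\alpha}\|f\|_2^2.\tag{19}$$

This is the estimate of [3], whose derivation remains valid at $\alpha<1$, as follows. By scaling, take $\rho=1$. For scalar $f$, put $f_t=(t-\nabla^2)^{-1}f$. The resolvent representation of $D$ gives

$$\int f^*[D,B_1]f\,dx=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty t^{\alpha/2}\int\Big[2\nabla f_t^*\cdot(\nabla X_1)\nabla f_t-\tfrac12(\nabla^2\mathrm{div}\,X_1)|f_t|^2\Big]dx\,dt.$$

The symmetric matrix $\nabla X_1$ does not exceed the identity, so the first term is at most $\alpha\|D^{1/2}f\|_2^2$. The spatial integral in the second term is $\lesssim t^{-2}\|f\|_2^2$. After moving $\nabla^2$ onto $|f_t|^2$, it is also $\lesssim t^{-1}\|f\|_2^2$. The integral over $t$ thus converges, proving (19).

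Now take $R>0$, a dyadic $\Lambda\ge\Lambda_0$, and radii independent of $z$, such that $\rho_\lambda=R$ for $\lambda<\Lambda$ and $\lambda^{-1/2}\le\rho_\lambda\le R$ for $\lambda\ge\Lambda$. Define

$$\mathcal M=M_R(u)-\sum_{\lambda\ge\Lambda}M_{Y_\lambda}(v_\lambda),\qquad Y_\lambda=X_R-X_{\rho_\lambda}.\tag{20}$$

In effect, waves with wavenumber $\lambda$ are counted only within distance $\rho_\lambda$ of the axis. Let

$$\varepsilon=\sum_{\lambda\ge\Lambda}\varepsilon_\lambda=\sum_{\lambda\ge\Lambda}\lambda^{1-3\alpha/2}\kappa_{\rho_\lambda},\qquad\tau=\sup_{\lambda\ge1}\rho_\lambda\lambda^{1-\alpha}.$$

There are constants $0<\varepsilon_0\le1$ and $C_1$, independent of $\Lambda$ and of all the radii, such that, as long as $\varepsilon\le\varepsilon_0$,

$$|\mathcal M|\lesssim1+(\tau+R^{1/2})\kappa^2,\tag{21}$$

$$\frac{d\mathcal M}{dz}\le-\frac{c_0}2\kappa^2+C_1(R^{-\alpha}+R^{-\gamma}).\tag{22}$$

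To verify this, note that subtracting $\sum\Pi_\lambda\mathcal B\,\Pi_\lambda$ from an operator $\mathcal B$ multiplies its Fourier kernel by

$$\tfrac12\sum_\lambda\big(\pi_\lambda(\xi)-\pi_\lambda(\xi')\big)^2\lesssim\frac{|\xi-\xi'|}{|\xi|+|\xi'|}.$$

The kernel of $B_R$ is proportional to $(\xi+\xi')\cdot\hat X_R(\xi-\xi')$. Commutation with $D$ adds a factor bounded by $|\xi-\xi'|^\alpha$. Since $\int|\xi|^{1+t}|\hat X_R|d\xi=C_tR^{-t}$, it follows that

$$\begin{aligned}M_R(u)&=\sum_\lambda M_R(\Pi_\lambda u)+O(1),\\ \langle u,[L,B_R]u\rangle&=\sum_\lambda\langle\Pi_\lambda u,[L,B_R]\Pi_\lambda u\rangle+O(R^{-\alpha}).\end{aligned}\tag{23}$$

The field $Y=Y_\lambda$ is supported in $\rho_\lambda\le|x|\le2R$, with $|Y|\le|x|$ and $|\nabla Y|\lesssim1$. Hence $|B_Yf|\lesssim|x|(|\nabla f|+\lambda|f|)$. By (16), the $L^2$ norms of $b_\lambda$ and $\lambda^{-1}\nabla b_\lambda$ over $|x|\ge\rho_\lambda/2$ are $\lesssim\lambda^{-\alpha/2}\varepsilon_\lambda\kappa$. Therefore

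$$\||x|^{-1}B_Yf\|_2\lesssim\lambda^{1-\alpha/2}\kappa\qquad\text{for }f=\Pi_\lambda u,\ b_\lambda,\ v_\lambda.\tag{24}$$

Combining (24) with (16) gives

$$|M_Y(v_\lambda)-M_Y(\Pi_\lambda u)|\lesssim R^{1/2}\lambda^{1/2-\alpha}\varepsilon_\lambda\kappa^2.$$

By (23), $\mathcal M=\sum_\lambda M_{\rho_\lambda}(\Pi_\lambda u)+O(1+R^{1/2}\kappa^2)$. The modulus of the sum is $\lesssim\sum\rho_\lambda\lambda\|\Pi_\lambda u\|_2^2\lesssim\tau\kappa^2$, which proves (21).

Turning to (22), Eq. (15) yields

$$\frac{dM_Y(v_\lambda)}{dz}=\langle v_\lambda,[L,B_Y]v_\lambda\rangle+2\langle iB_Yv_\lambda,c_\lambda\rangle.$$

The last term is $O(\varepsilon_\lambda^2\kappa^2)$, by (16) and (24). In the first term, $D$ may be replaced by its smooth restriction to $|\xi|\sim\lambda$, whose kernel is $a(y)=\lambda^{2+\alpha}a_1(\lambda y)$ with a Schwartz function $a_1$. The commutator then has the kernel

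$$(Y(y)-Y(x))\cdot\nabla a(x-y)-\tfrac12\big(\mathrm{div}\,Y(x)+\mathrm{div}\,Y(y)\big)a(x-y).$$

It is $\lesssim\lambda^{2+\alpha}(1+\lambda|x-y|)^{-n}$, and it vanishes if both $|x|$ and $|y|$ are below $\rho_\lambda$. The commutator thus has norm $O(\lambda^\alpha)$, and it maps the part of $b_\lambda$ in $|x|<\rho_\lambda/2$ to a function of norm $O(\lambda^{-n})$, for every $n$. Using (16) for the remaining part of $b_\lambda$, one obtains

$$\frac{dM_Y(v_\lambda)}{dz}=\langle\Pi_\lambda u,[L,B_R-B_{\rho_\lambda}]\Pi_\lambda u\rangle+O(\varepsilon_\lambda\kappa^2).\tag{25}$$

The absolute values of the right-hand sides sum to $O(\kappa^2)$, which justifies termwise integration in $z$.

Subtract the sum of (25) from (18), and apply (23) and (19):

$$\frac{d\mathcal M}{dz}\le I+CR^{-\alpha}+C\sum_{\lambda\ge\Lambda}\rho_\lambda^{-\alpha}\|\Pi_\lambda u\|_2^2+C\int_{|x|\ge R}|u|^3dx+C\varepsilon\kappa^2.$$

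The sum is $\lesssim\Lambda^{-\alpha/2}\kappa^2\le\varepsilon\kappa^2$. By (10), the term with the integral is at most $CR^{-1/2}K^{1/(2\alpha)}\le c_0K/4+CR^{-\gamma}$. Inequality (8) now gives (22), if $\varepsilon_0$ is small enough.

The last step is the *choice of the radii*. Suppose that $Z=\infty$, and put $\Gamma(z)=\int_0^z\kappa^2dz'\ge z$. Fix $R_0\ge1$ so that $2C_1R_0^{-\alpha}\le c_0/4$. The condition $\alpha>4/5$ is exactly what allows one to pick $q$ with

$$1-\alpha<q<(3\alpha-2)/2.\tag{26}$$

For a given $z\ge1$, use on the whole interval $[0,z]$ the values

$$R=R_0\big(z/\Gamma(z)\big)^{1/\gamma},\qquad\rho_\lambda=\min\big(R,\ Az^{1/2}\lambda^{-q}\big),$$

where $A\ge1$ is a large constant. Let $\Lambda$ be the first $\lambda$ with $\rho_\lambda<R$. Then $\Lambda^q>A/R_0$, so $\Lambda\ge\Lambda_0$ for large $A$. Also, $\rho_\lambda\ge\lambda^{-1/2}$ for $\lambda\ge\Lambda$, since $q<1/2$.

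Hölder's inequality gives $\int_0^zK^{1/\gamma}dz'\le zR_0/R$. Hence (11) implies $\kappa_\rho\lesssim z^{1/2}/\rho$ throughout $[0,z]$, for all $\rho\le R$. By (26),

$$\varepsilon\lesssim A^{-1}\sum_\lambda\lambda^{q-(3\alpha-2)/2}\lesssim A^{-1}.$$

Thus $A$ may be fixed, independently of $z$, so that $\varepsilon\le\varepsilon_0$. Since $z(R^{-\alpha}+R^{-\gamma})\le2R_0^{-\alpha}\Gamma(z)$, integration of (22) yields

$$\frac{c_0}4\Gamma(z)\le|\mathcal M(0)|+|\mathcal M(z)|.\tag{27}$$

With $t=(1-\alpha)/q<1$, the definition of the radii gives $\tau\le R^{1-t}(Az^{1/2})^t$. Consequently,

$$\tau+R^{1/2}\lesssim z^{1/2}(z/\Gamma)^\sigma,\qquad\sigma=\gamma^{-1}\min(1-t,\,1/2)\in(0,1/2).$$

Insert (21) into (27), using $\kappa^2(0)\lesssim1\le\kappa^2(z)=\Gamma'(z)$. The result is $\Gamma\lesssim1+z^{1/2+\sigma}\Gamma^{-\sigma}\Gamma'$. For all large $z$, it follows that

$$\Gamma^{-1-\sigma}\,\frac{d\Gamma}{dz}\gtrsim z^{-1/2-\sigma}\ge\frac1z.\tag{28}$$

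The left-hand side is integrable at infinity, while the right-hand side is not. This contradiction proves the collapse for $4/5<\alpha<1$.

For $2/3<\alpha\le4/5$ and $Z=\infty$, let $\kappa_*=\max_{[0,z]}\kappa$. Take $R=R_0$, a dyadic $\Lambda$ comparable to $A\kappa_*^{2/(3\alpha-2)}$, and $\rho_\lambda=R_0\min(1,(\Lambda/\lambda)^{1/2})$. Since $\kappa_\rho\lesssim\kappa_*$, one has $\varepsilon\le\varepsilon_0$ for large fixed $A$, while $\tau\lesssim\Lambda^{1-\alpha}$. Inequality (27) holds again, and (21) gives

$$z\lesssim\Lambda^{1-\alpha}\kappa_*^2\lesssim\kappa_*^{2(2\alpha-1)/(3\alpha-2)},$$

which is the stated growth law.

It remains to construct the *solitons*. Write $\mathcal A=K+m-N$, with $m=\beta\|U\|_2^2+(4\beta+Q)\|W\|_2^2$, and put $p=3/2-1/\alpha>0$. The quotient $\mathcal J=N/(K^{1/\alpha}m^p)$ is bounded, by the Gagliardo–Nirenberg inequality, and is invariant under rescaling of the amplitude and width. A maximizing sequence of form (4), normalized by $K=m=1$, is precompact in $L^3$. This follows from (10) and the local compactness of $H^{\alpha/2}\subset L^3$ at $\alpha>2/3$. A weak limit of the sequence is therefore a maximizer.

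Rescale the maximizer to a field $\phi=(\phi_1,\phi_2)$ with $N=\alpha K$ and $m=pN$. Its Euler–Lagrange equation is then $\mathcal A'(\phi)=0$. The symmetry restriction is immaterial here, because $\mathcal A'(\phi)$ itself has form (4). Thus $(e^{i\beta z}\phi_1,e^{2i\beta z}\phi_2)$ solves Eqs. (1) and (2). For $\alpha/2\le s<1$, the stationary equations improve $\phi\in H^s$ to $\phi\in H^{2s-1+\alpha}$, a gain of at least $3\alpha/2-1>0$. Iteration, followed by the algebra property at $s>1$, puts $\phi$ in every $H^s$.

Every competitor in (6) has $\mathcal A=(1-\alpha)K+m$ and $K^{1/\alpha-1}m^p\ge\alpha/\max\mathcal J$. Under this constraint, $\mathcal A$ is smallest when equality holds and $m=p\alpha K$, which is the case for $\phi$. Hence $\mathcal A(\phi)=d_S(\beta)$. For $t>1$,

$$\mathcal A(t\phi)=\big(\tfrac32t^2-t^3\big)N(\phi)<d_S(\beta),\qquad I(t\phi)=(t^2-t^3)N(\phi)<0.$$

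This is condition (b), and the proof of the theorem is complete.

A standard argument shows that *no $H^2$ input collapses at $1<\alpha\le2$*, with or without the symmetry. In that range, $|N|\lesssim K^{1/\alpha}$ and the conservation laws keep the $H^{\alpha/2}$ norm bounded. The Strichartz estimate [15] states that $\|e^{-izD}f\|_{L^q_zL^\infty_x}\lesssim\|f\|_{H^s}$ for $q>2$ and $s>1-\alpha/q$. It applies with $s=\alpha/2$ and $q$ close to 2. Since $\|G(u)\|_{H^s}\lesssim\|u\|_\infty\|u\|_{H^s}$, Duhamel's formula gives, on any compact interval of existence of length $\ell$,

$$\|u\|_{L^qL^\infty}\lesssim1+\ell^{1-1/q}\|u\|_{L^qL^\infty}.$$

Taking $\ell$ small excludes (5) for finite $Z$.

In conclusion, the supercritical collapse predicted for the fractional $\chi^{(2)}$ system is established for $4/5<\alpha<1$, at any vorticity and mismatch, for inputs of arbitrarily small power and for inputs arbitrarily close to the least-action solitons. Together with the absence of collapse at $\alpha>1$, this fixes the threshold value of the Lévy index. The proof does not cover the whole interval $\alpha\le1$ named in [1,2]. For $2/3<\alpha\le4/5$, it leaves open whether the singularity forms at a finite or infinite distance. The critical value $\alpha=1$, the range $\alpha\le2/3$, and collapse without axial symmetry are not treated.
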